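\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Exponential Convergence\\ for the 1D Porous Medium Equation\\ with Fractional Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carrillo, Huang, Santos and V\'azquez on the sharp exponential decay of the relative energy for the one dimensional porous medium equation with fractional pressure. The argument is carried out on the weak solution itself, with no regularized equation. Writing the Riesz kernel as a superposition of exponentials, we obtain the entropy--entropy dissipation inequality whenever the pressure gradient is square integrable. Plancherel's formula gives the dissipation identity under the same condition, which is already provided by the existence theory.
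\end{abstract}

\section{Introduction}

This note concerns the large time behaviour of nonnegative solutions of
\begin{equation}\label{eq}
\rho_t=\partial_x\big(\rho\,(p_x+\lambda x)\big),\qquad p=(-\partial_{xx})^{-s}\rho,\qquad x\in\R,
\end{equation}
where $\lambda>0$ and $0<s<1/2$ are fixed throughout. The pressure $p$ is the Riesz potential
\[
p=W*\rho,\qquad W(x)=\frac{\sin\pi s}{\pi}\,\Gamma(1-2s)\,|x|^{2s-1}.
\]
Equation \eqref{eq} is equivalent to the model of Caffarelli and V\'azquez \cite{CV1,CV2},
\begin{equation}\label{equ}
u_\tau=\partial_y\big(u\,\partial_y(-\partial_{yy})^{-s}u\big),
\end{equation}
through the change of variables
\begin{equation}\label{scaling}
\rho(t,x)=e^{\lambda t}u(\tau,e^{\lambda t}x),\qquad
\tau=\frac{e^{(3-2s)\lambda t}-1}{(3-2s)\lambda}.
\end{equation}
For each mass $M>0$ it has the steady state \cite{CV2,BIK}
\[
\rho_\infty(x)=\frac{\lambda}{\Gamma(3-2s)}\,(R^2-x^2)_+^{1-s},
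\]
with $R$ fixed by $\int\rho_\infty=M$. The pressure of $\rho_\infty$ satisfies $p_x+\lambda x=0$ on $(-R,R)$. The energy (or entropy) and its dissipation are
\[
\E(\rho)=\frac12\iint W(x-y)\rho(x)\rho(y)\,dx\,dy+\frac\lambda2\int x^2\rho\,dx,
\qquad
\I(\rho)=\int\rho\,(p_x+\lambda x)^2\,dx .
\]

Convergence to $\rho_\infty$ was proved in \cite{CV2}. The sharp rate is the main result of Carrillo, Huang, Santos and V\'azquez \cite[Theorem 4.1]{CHSV}: if $0\le\rho_0(x)\le Ae^{-a|x|}$ with $a,A>0$, then the solution starting from $\rho_0$ satisfies
\begin{equation}\label{decay}
\E(\rho(t))-\E(\rho_\infty)\le e^{-2\lambda t}\big(\E(\rho_0)-\E(\rho_\infty)\big).
\end{equation}
Formally, \eqref{decay} follows from the two relations
\begin{equation}\label{two}
\frac{d}{dt}\E(\rho)=-\I(\rho),\qquad \E(\rho)-\E(\rho_\infty)\le\frac1{2\lambda}\I(\rho).
\end{equation}

The difficulty is regularity. In \cite{CHSV} the second relation is proved for $\rho\in C^\alpha$ with $\alpha>1-2s$, by means of a pointwise singular integral formula for $p_x$. The H\"older theory of \cite{CSV} does not guarantee such an exponent. The authors of \cite{CHSV} therefore add a viscosity term to \eqref{eq} and the term $\varepsilon\int\rho\log\rho$ to $\E$, and prove a second functional inequality with the help of the HWI inequality of Otto and Villani \cite{OV}. They then remove the viscosity and a mollification of the data, using compactness, lower semicontinuity and the convergence of the minima of the regularized energies. Viscous approximation is also used in the later work \cite{FHV}. A different route, due to Carrillo, Ferreira and Precioso \cite{CFP}, constructs solutions for logarithmic and power kernels within the theory of Wasserstein gradient flows \cite{AGS}. To obtain \eqref{decay} in that way one needs that theory, and one must also identify its solutions with those of \cite{CV1}.

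Here we prove both relations in \eqref{two} directly for weak solutions. The point is that $p_x\in L^2$ is all the regularity they require, and this bound follows at once from the existence theorem of \cite{CV1}. The first relation is then Plancherel's formula. For the second, we use Lipschitz kernels that are convex on each half-line and increase to $W$ \emph{both in physical space and in Fourier space}. For such kernels the inequality is a tangent line estimate with absolutely convergent integrals. The first monotonicity lets us pass to the limit in the energy, and the second in the velocity. Thus the singular integral formula, the viscous problem, the Otto--Villani inequality and the compactness argument are all dispensed with. No uniqueness theorem is needed, since the proof applies to every solution with the stated bounds.

The ingredients have the following origins. Displacement convexity is due to McCann \cite{McCann}, and Blower \cite{Blower} observed that in one dimension convexity of the kernel on a half-line is enough. The tangent line computation in Section~\ref{sec:ineq} is not new: it is the one used by Ledoux and Popescu \cite{LP} for the logarithmic kernel and in \cite{CHSV} for $W$, in the spirit of \cite{Cordero}. Our kernels are truncations of the classical resolvent formula for fractional powers \cite{Bala}. Energy dissipation inequalities for particular constructions of solutions appear in \cite{CV1,CV2,LMS}. The contribution of this note is to establish \eqref{two} at the regularity that weak solutions are known to have. The argument uses the order of the real line and does not address higher dimensions, for which we refer to \cite{CV2,CGPS} for convergence without a rate.

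Section~\ref{sec:diss} recalls the existence theorem and proves the dissipation identity. Section~\ref{sec:ineq} proves the functional inequality. The two are combined in Section~\ref{sec:conv}.

\section{Entropy dissipation for weak solutions}\label{sec:diss}

By a \emph{density} we mean a nonnegative function in $L^1(\R)\cap L^\infty(\R)$ with positive mass and finite second moment. Every density has bounded pressure and finite energy. With the convention $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, we have the standard formulas
\begin{equation}\label{fourier}
\widehat{p_x}=i\xi|\xi|^{-2s}\widehat\rho,\qquad
\int\rho\,p\,dx=\frac1{2\pi}\int|\xi|^{-2s}|\widehat\rho|^2\,d\xi,
\end{equation}
where $p_x$ is the distributional derivative; see \cite[Chapter V]{Stein}. We write $Q_T=(0,T)\times\R$.

\begin{definition}\label{def}
An energy solution of \eqref{eq} is a curve of densities $\rho\in C([0,\infty);L^1(\R))$ such that, for every $T>0$,
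\begin{equation}\label{bounds}
\sup_{0\le t\le T}\Big(\|\rho(t)\|_\infty+\int x^2\rho(t)\,dx\Big)<\infty,
\qquad p_x\in L^2(Q_T),
\end{equation}
and \eqref{eq} holds in the sense of distributions.
\end{definition}

The solution to which \eqref{decay} refers is the one constructed by Caffarelli and V\'azquez, and it belongs to this class. Indeed, let $0\le\rho_0\le Ae^{-a|x|}$, $\rho_0\not\equiv0$. By \cite[Theorems 4.1 and 4.2]{CV1}, their weak solution $u\geq0$ of \eqref{equ} with $u(0)=\rho_0$ satisfies, for some constants $A',C$,
\[
u\in C([0,\infty);L^1(\R)),\qquad u\le A'e^{C\tau-a|y|},\qquad
\partial_y(-\partial_{yy})^{-s/2}u\in L^2((0,\infty)\times\R).
\]
The last property is the basic a priori estimate of the construction, obtained by differentiating $\int u\log u$. Since $|\xi|^{1-2s}\le1+|\xi|^{1-s}$ and $u\in L^2(Q_T)$, it implies $\partial_y(-\partial_{yy})^{-s}u\in L^2(Q_T)$. Hence $u$ obeys the bounds \eqref{bounds}, and these are preserved by the change of variables \eqref{scaling}. We use nothing else from the theory of the equation.

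\begin{proposition}\label{prop:diss}
An energy solution has constant mass and satisfies, for every $T>0$,
\begin{equation}\label{identity}
\E(\rho(T))-\E(\rho(0))=-\int_0^T\I(\rho(t))\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Put $v=p_x+\lambda x$ and $J=\rho v$. By \eqref{bounds} we have $\rho v^2\in L^1(Q_T)$. Hence $J\in L^2(Q_T)$ because $\rho$ is bounded, and $(1+|x|)J\in L^1(Q_T)$ by the Cauchy--Schwarz inequality. The equation and the continuity in $L^1$ give
\begin{equation}\label{weak}
\int\varphi\,\rho(t)\,dx-\int\varphi\,\rho(0)\,dx=-\iint_{Q_t}\varphi'J
\end{equation}
for all $t>0$ and $\varphi\in C_c^\infty(\R)$. By a cutoff and dominated convergence, \eqref{weak} holds for every smooth $\varphi$ with $|\varphi'|\le C(1+|x|)$.

The choice $\varphi=1$ gives conservation of mass. The choice $\varphi=e^{-ix\xi}$ shows that $\widehat\rho(\cdot,\xi)$ is absolutely continuous on $[0,T]$ with $\partial_t\widehat\rho=i\xi\widehat J$. Therefore, for $\xi\ne0$,
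\[
\partial_t\Big(\frac12|\xi|^{-2s}|\widehat\rho|^2\Big)
=-\operatorname{Re}\Big(\widehat J\;\overline{\widehat{p_x}}\Big).
\]
The right-hand side is integrable in $(t,\xi)$, since $J$ and $p_x$ are in $L^2(Q_T)$. Integrating and using \eqref{fourier} and Plancherel's formula, we find
\[
\Big[\frac12\int\rho\,p\,dx\Big]_{t=0}^{t=T}=-\iint_{Q_T}p_xJ .
\]
Adding \eqref{weak} with $\varphi=\lambda x^2/2$ and $t=T$ gives \eqref{identity}.
\end{proof}

\section{A transport inequality}\label{sec:ineq}

We begin with the approximation of the kernel. For $n\ge2$ let
\[
W_n(x)=\frac{\sin\pi s}{\pi}\int_{1/n}^{n}e^{-k|x|}\,k^{-2s}\,dk,
\]
and let $\E_n$ denote the energy $\E$ with $W$ replaced by $W_n$. Like each exponential $e^{-k|x|}$, the kernel $W_n$ is even, Lipschitz and in $W^{1,1}(\R)$, and it is smooth and convex on each of $(-\infty,0)$ and $(0,\infty)$.

\begin{lemma}\label{lem}
For every density $\rho$ we have $\E_n(\rho)\to\E(\rho)$. If moreover $p_x\in L^2(\R)$, then $W_n'*\rho\to p_x$ in $L^2(\R)$.
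\end{lemma}

\begin{proof}
The Fourier transform of $e^{-k|x|}$ is $2k/(k^2+\xi^2)>0$. For $x,\xi\neq0$, Euler's integrals give
\[
\int_0^\infty e^{-k|x|}k^{-2s}\,dk=\Gamma(1-2s)|x|^{2s-1},\qquad
\int_0^\infty\frac{2k^{1-2s}}{k^2+\xi^2}\,dk=\frac{\pi}{\sin\pi s}|\xi|^{-2s}.
\]
Hence
\[
0\le W_n(x)\nearrow W(x),\qquad 0\le|\xi|^{2s}\,\widehat{W_n}(\xi)\nearrow1 .
\]
The first claim follows by monotone convergence. By \eqref{fourier}, the Fourier transform of $W_n'*\rho$ is $i\xi\widehat{W_n}\widehat\rho=|\xi|^{2s}\widehat{W_n}\,\widehat{p_x}$. The second claim follows by Plancherel's formula and dominated convergence.
\end{proof}

Let $\rho$ be a density of mass $M$ and let $F(x)=\int_{-\infty}^x\rho$. The quantile function of $\rho$ is
\[
X(m)=\min\{x:F(x)\ge m\},\qquad 0<m<M.
\]
Since $F$ is continuous, $F(X(m))=m$, so $X$ is strictly increasing. Since $X(m)\le x$ exactly when $m\le F(x)$, we have
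\begin{equation}\label{push}
\int_0^Mf(X(m))\,dm=\int f\rho\,dx
\end{equation}
for every Borel function $f$ that is nonnegative or integrable against $\rho$. In particular $X\in L^2(0,M)$.

\begin{theorem}\label{thm:ineq}
Let $\rho$ and $\sigma$ be densities of the same mass $M$, with quantile functions $X$ and $Y$. Assume that the pressure of $\rho$ satisfies $p_x\in L^2(\R)$, and put $v=p_x+\lambda x$ and $Z=Y-X$. Then
\begin{equation}\label{ineq}
\E(\sigma)-\E(\rho)\ \ge\ \int_0^M\Big(v(X)Z+\frac\lambda2Z^2\Big)\,dm\ \ge\ -\frac1{2\lambda}\I(\rho).
\end{equation}
\end{theorem}

\begin{proof}
For $m\ne m'$, the differences $\Delta X=X(m)-X(m')$ and $\Delta Y=Y(m)-Y(m')$ lie in the same open half-line, on which $W_n$ is convex. Thus
\[
W_n(\Delta Y)-W_n(\Delta X)\ge W_n'(\Delta X)\,\big(Z(m)-Z(m')\big).
\]
We integrate over $(0,M)^2$. As $W_n'$ is bounded and odd, Fubini's theorem and \eqref{push} give
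\[
\frac12\iint\big(W_n(\Delta Y)-W_n(\Delta X)\big)\,dm\,dm'
\ge\int_0^M(W_n'*\rho)(X)\,Z\,dm .
\]
Adding the integral of $\frac\lambda2(Y^2-X^2)=\lambda XZ+\frac\lambda2Z^2$, we obtain
\[
\E_n(\sigma)-\E_n(\rho)\ge\int_0^M\Big(v_n(X)Z+\frac\lambda2Z^2\Big)\,dm,
\qquad v_n=W_n'*\rho+\lambda x .
\]
By Lemma~\ref{lem}, the left-hand side tends to $\E(\sigma)-\E(\rho)$, while
\[
\int_0^M|v_n(X)-v(X)|^2\,dm\le\|\rho\|_\infty\|W_n'*\rho-p_x\|_2^2\to0 .
\]
This proves the first inequality in \eqref{ineq}. The second follows from $v(X)Z+\frac\lambda2Z^2\ge-\frac1{2\lambda}v(X)^2$ and \eqref{push}.
\end{proof}

\section{Exponential convergence}\label{sec:conv}

We can now prove \cite[Theorem 4.1]{CHSV}. The exponential bound on the data serves only to guarantee that a solution exists.

\begin{theorem}\label{thm:main}
Let $0<s<1/2$ and $\lambda>0$. Let $\rho$ be any energy solution of \eqref{eq}, with $\rho(0)=\rho_0$, and let $\rho_\infty$ be the steady state of the same mass. Then, for all $t\ge0$,
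\[
\E(\rho(t))-\E(\rho_\infty)\le e^{-2\lambda t}\big(\E(\rho_0)-\E(\rho_\infty)\big).
\]
In particular, this holds for the Caffarelli--V\'azquez solution whenever $0\le\rho_0(x)\le Ae^{-a|x|}$ for some $a,A>0$.
\end{theorem}

\begin{proof}
Let $f(t)=\E(\rho(t))-\E(\rho_\infty)$. By Proposition~\ref{prop:diss}, $f$ is absolutely continuous on bounded intervals, $f'=-\I(\rho)$ almost everywhere, and $\rho(t)$ has the mass of $\rho_\infty$. For almost every $t$ we have $p_x(t)\in L^2(\R)$, so Theorem~\ref{thm:ineq} with $\sigma=\rho_\infty$ gives $\I(\rho(t))\ge2\lambda f(t)$. Hence $e^{2\lambda t}f(t)$ is nonincreasing. The last assertion follows from the discussion after Definition~\ref{def}, the case $\rho_0\equiv0$ being trivial.
\end{proof}

The decay in the quadratic transport distance $d_2$, which is \cite[Corollary 4.2]{CHSV}, follows as in that paper by exchanging the roles of the two densities.

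\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main},
\[
d_2(\rho(t),\rho_\infty)^2\le\frac2\lambda\,e^{-2\lambda t}\big(\E(\rho_0)-\E(\rho_\infty)\big).
\]
\end{corollary}

\begin{proof}
Since $s<1/2$, we have $\rho_\infty\in H^1(\R)$, so its pressure gradient is in $L^2(\R)$ by \eqref{fourier}. Apply Theorem~\ref{thm:ineq} to the pair $(\rho_\infty,\rho(t))$. Here $v(X)=0$, and therefore $\frac\lambda2\int_0^MZ^2\,dm\le\E(\rho(t))-\E(\rho_\infty)$. By \eqref{push} the pair $(X,Y)$ is a coupling of the two densities, so $d_2(\rho(t),\rho_\infty)^2\le\int_0^MZ^2\,dm$. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

Finally, the rate cannot be improved. For $b\in\R$, the translate $\rho_\infty(x-be^{-\lambda t})$ is an energy solution, and its relative energy is exactly $\frac\lambda2Mb^2e^{-2\lambda t}$.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, Basel, 2008.

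\bibitem{Bala} A.~V. Balakrishnan, Fractional powers of closed operators and the semigroups generated by them, \emph{Pacific J. Math.} 10 (1960), 419--437.

\bibitem{BIK} P.~Biler, C.~Imbert and G.~Karch, The nonlocal porous medium equation: Barenblatt profiles and other weak solutions, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 497--529.

\bibitem{Blower} G.~Blower, Displacement convexity for the generalized orthogonal ensemble, \emph{J. Stat. Phys.} 116 (2004), 1359--1387.

\bibitem{CSV} L.~Caffarelli, F.~Soria and J.~L. V\'azquez, Regularity of solutions of the fractional porous medium flow, \emph{J. Eur. Math. Soc.} 15 (2013), 1701--1746.

\bibitem{CV1} L.~Caffarelli and J.~L. V\'azquez, Nonlinear porous medium flow with fractional potential pressure, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 537--565; arXiv:1001.0410.

\bibitem{CV2} L.~Caffarelli and J.~L. V\'azquez, Asymptotic behaviour of a porous medium equation with fractional diffusion, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 1393--1404; arXiv:1004.1096.

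\bibitem{CFP} J.~A. Carrillo, L.~C.~F. Ferreira and J.~C. Precioso, A mass-transportation approach to a one dimensional fluid mechanics model with nonlocal velocity, \emph{Adv. Math.} 231 (2012), 306--327; arXiv:1110.6513.

\bibitem{CGPS} J.~A. Carrillo, R.~Guimar\~aes, D.~Padilla-Garza and R.~Shu, A variational approach to an anisotropic nonlocal porous medium equation with drift, arXiv:2611.24677.

\bibitem{CHSV} J.~A. Carrillo, Y.~Huang, M.~C. Santos and J.~L. V\'azquez, Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure, \emph{J. Differential Equations} 258 (2015), 736--763. Statement numbers refer to arXiv:1407.4392 (July 2014).

\bibitem{Cordero} D.~Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, \emph{Arch. Ration. Mech. Anal.} 161 (2002), 257--269.

\bibitem{FHV} F.~Feo, Y.~Huang and B.~Volzone, Long-time asymptotics for nonlocal porous medium equation with absorption or convection, arXiv:1803.01697.

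\bibitem{LP} M.~Ledoux and I.~Popescu, Mass transportation proofs of free functional inequalities, and free Poincar\'e inequalities, \emph{J. Funct. Anal.} 257 (2009), 1175--1221; arXiv:0903.3761.

\bibitem{LMS} S.~Lisini, E.~Mainini and A.~Segatti, A gradient flow approach to the porous medium equation with fractional pressure, \emph{Arch. Ration. Mech. Anal.} 227 (2018), 567--606; arXiv:1606.06787.

\bibitem{McCann} R.~J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{OV} F.~Otto and C.~Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
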